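# Exact Conditions for the Consistency between Bulk and Boundary Causalities in Static, Spherically Symmetric Anti-de Sitter Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when bulk and boundary causalities agree in a static, spherically symmetric, asymptotically anti-de Sitter (AdS) spacetime. Without perturbation theory, we find the earliest arrival time of a bulk signal at every boundary point. This gives a single inequality that is necessary and sufficient for time advance, replacing the perturbative sufficient conditions of Fu, Izumi and Yoshida. As applications, we show that the Reissner–Nordström–AdS spacetime has time advance exactly below a critical mass, which lies between zero and the extremal mass. In the Einstein–Euler–Heisenberg theory, on weakly charged solutions of non-negative quasi-local mass, we obtain a sharp lower bound on the couplings, which reduces to the positivity bound when gravity decouples. In five-dimensional Gauss–Bonnet gravity, we prove that the smallest coupling at which a black hole with hyperbolic perturbation equations has time advance lies between $0.0888$ and $0.0895$, strictly below the planar value $9/100$.

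## 1 Introduction

In the AdS/CFT correspondence [1], a signal sent through the bulk should not outrun light on the boundary. A failure of this requirement is called time advance. Its absence is tied to the positivity of energy [2,3], and Gao and Wald [4] derived it from the null convergence condition together with genericity and global assumptions. Engelhardt and Fischetti [5] found a necessary and sufficient condition at linear order around pure AdS, and asked for a background-independent condition that reduces to theirs. The borderline case, in which no light ray is delayed, was recently treated by Paternain and Woolgar [6].

In higher-derivative theories the fastest signals follow an effective metric, and the absence of time advance restricts the couplings. For planar black holes in five-dimensional Gauss–Bonnet gravity it gives $-7/36\le\lambda\le9/100$ [7,8]. Andrade, Cáceres and Keeler [9] studied spherical black holes numerically. They concluded that these give no tighter bound once solutions with non-hyperbolic perturbation equations are discarded. Stronger restrictions follow if shock waves at small impact parameter are admitted [10].

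Fu, Izumi and Yoshida [11] considered a general static, spherically symmetric effective metric and derived sufficient conditions for time advance, to first order in the deviation from AdS. No geodesic of the Reissner–Nordström–AdS (RNAdS) spacetime meets their conditions. In the Einstein–Euler–Heisenberg theory the conditions are met for a window of positive couplings, which is the sign opposite to that excluded by positivity bounds [12]. However, the fastest causal curve need not be a geodesic when part of the spacetime is excised, as Bucciotti et al. [13] stressed for asymptotically flat black holes.

In this paper we solve the static, spherically symmetric problem for all causal curves. We assume no small parameter and no energy condition, and we allow horizons, photon spheres, singularities and cutoffs. The criterion is expressed through the radial action of light rays. This quantity is classical: it is the intercept time of seismology [14], and after subtraction of its AdS value it is the eikonal bulk phase shift per unit energy [15]. Our result is that non-negativity of this phase shift is equivalent to boundary causality. For radial rays it reduces to the sufficient test for time advance used in Ref. [16].

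The paper is organized as follows. Sec. 2 fixes the setting. Sec. 3 proves the criterion and compares it with Refs. [5,11]. Sec. 4 applies it to the Einstein–Maxwell, Einstein–Euler–Heisenberg and Einstein–Gauss–Bonnet theories, and Sec. 5 gives a summary. The longer derivations are in the Appendix. We set $c=1$ and write $D$ for the spacetime dimension. In the charged examples, $n:=D-3\ge1$.

## 2 Boundary/bulk causality and time advance

We consider an effective metric

$$
\hat g=-f(r)\,dt^2+\frac{h(r)}{f(r)}\,dr^2+g(r)\,r^2d\Omega^2_{D-2}\tag{2.1}
$$

on a region $r>r_0$ or $r\ge r_0$ in which $f,g,h$ are continuous and positive. The inner edge may be a horizon, a centre, a singularity, the surface of a source or a cutoff. All curves are confined to this region. Define

$$
x:=\int_r^\infty\frac{\sqrt h}{f}\,dr,\qquad \rho:=r\sqrt{\frac gf}.\tag{2.2}
$$

Our only asymptotic assumptions are that the integral converges at infinity and that $\rho\to\ell$, the AdS radius. Then

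$$
\hat g/f=-dt^2+dx^2+\rho(x)^2d\Omega^2_{D-2}\tag{2.3}
$$

extends continuously to the boundary $x=0$, where it induces the Einstein static universe. We denote the range of $x$, including $0$, by $X$. Pure AdS has $\rho=\ell\cos(x/\ell)$.

A causal curve is a Lipschitz curve with $\dot t\ge(\dot x^2+\rho^2|\dot\Omega|^2)^{1/2}$. Let $T(\theta)$ be the infimum of the elapsed time over causal curves joining two boundary points at angular distance $\theta\in[0,\pi]$. Light on the boundary needs the time $\ell\theta$. We therefore say that *time advance occurs* if $T(\theta)<\ell\theta$ for some $\theta$. This is the inconsistency of the two causalities as defined in Ref. [11].

In the original coordinates, a causal curve obeys

$$
dt^2\ \ge\ \frac{h}{f^2}\,dr^2+\frac{g\,r^2}{f}\,d\Omega^2_{D-2}.\tag{2.4}
$$

Thus lowering $f$ or raising $g$ cannot create time advance.

## 3 Time advance conditions for general static, spherically symmetric spacetimes

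### 3.1 Exact condition

Let $\mathcal B$ be the set of values $b\le\ell$ taken by $\rho$ on $X$. It is an interval with right endpoint $\ell$. For $b\in\mathcal B$, let $x_b$ be the smallest solution of $\rho(x)=b$, so that $\rho>b$ on $[0,x_b)$. Define

$$
I(b):=2\int_0^{x_b}\sqrt{1-\frac{b^2}{\rho^2}}\;dx,\qquad \mathcal W(b):=I(b)-\pi(\ell-b).\tag{3.1}
$$

In terms of the metric functions, with $r_m$ the radius corresponding to $x_b$,

$$
I=2\int_{r_m}^\infty\frac{\sqrt h}{f}\sqrt{1-\frac{b^2f}{r^2g}}\;dr .
$$

The light ray of impact parameter $b$ obeys $dt/|dx|=(1-b^2/\rho^2)^{-1/2}$ and $d\phi/dt=b/\rho^2$. Its total angle and time, which may be infinite, are

$$
\Delta\phi=2\int_0^{x_b}\frac{b\,dx}{\rho^2\sqrt{1-b^2/\rho^2}},\qquad \Delta t=I(b)+b\,\Delta\phi .\tag{3.2}
$$

In pure AdS, $\Delta\phi=\pi$ and $\Delta t=\pi\ell$, so $\mathcal W$ vanishes identically.

Our main result is the following. *For every metric of Sec. 2 and every $\theta\in[0,\pi]$,*

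$$
T(\theta)=\inf_{b\in\mathcal B}\big[\,b\,\theta+I(b)\,\big].\tag{3.3}
$$

*Time advance occurs if and only if*

$$
\mathcal W(b)<0\quad\text{for some } b\in\mathcal B .\tag{3.4}
$$

We prove the two inequalities in Eq. (3.3) in turn.

**Lower bound.** Take a causal curve between the two boundary points, and let $b\in\mathcal B$ be the minimum of $\rho$ along it. The Cauchy–Schwarz inequality gives

$$
\dot t\ \ge\ \sqrt{1-b^2/\rho^2}\;|\dot x|+b\,|\dot\Omega| .
$$

The curve reaches $x\ge x_b$, so it crosses $[0,x_b]$ at least twice. Its projection on the sphere has length at least $\theta$. Hence the elapsed time is at least $I(b)+b\theta$.

**Upper bound.** Fix $b_1\in\mathcal B$. We construct a causal curve whose elapsed time is at most $b_1\theta+I(b_1)$.

The condition $x<x_b$ is equivalent to $b<\min_{[0,x]}\rho$. At fixed $x$, the integrand of $I$, extended by zero, is therefore lower semicontinuous in $b$. By Fatou's lemma, $I$ is lower semicontinuous as well. Thus $b\theta+I(b)$ attains its minimum on $[b_1,\ell]$, at a point that we call $b$.

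If $b=\ell$, a boundary light ray is the required curve. If $b<\ell$, then for $b<b'<\ell$ we have $x_{b'}\le x_b$, and minimality gives

$$
\theta\ \ge\ \frac{I(b)-I(b')}{b'-b}\ \ge\ 2\int_0^{x_b}\frac{\sqrt{1-b^2/\rho^2}-\sqrt{(1-b'^2/\rho^2)_+}}{b'-b}\,dx ,
$$

where $(\cdot)_+$ is the positive part. The integrand is non-negative. Letting $b'\downarrow b$ and using Fatou's lemma again, we obtain $\Delta\phi(b)\le\theta$.

Now follow the light ray inward to $x_b$, move at the speed of light along the circle $x=x_b$ through the angle $\theta-\Delta\phi$, and follow the light ray outward. Since $\rho(x_b)=b$, Eq. (3.2) gives the elapsed time

$$
I(b)+b\,\Delta\phi+b\,(\theta-\Delta\phi)=b\theta+I(b)\le b_1\theta+I(b_1).
$$

This proves Eq. (3.3).

If Eq. (3.4) holds, then $T(\pi)<\pi\ell$. If it fails, then $b\theta+I(b)\ge b\theta+\pi(\ell-b)\ge\ell\theta$ for all $b$ and $\theta$, so there is no time advance. This completes the proof.

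### 3.2 Asymptotic expansion

Eq. (3.2) implies the exact identity

$$
\Delta t-\ell\Delta\phi=\mathcal W+(\ell-b)(\pi-\Delta\phi).\tag{3.5}
$$

The conditions of Ref. [11] are $\Delta\phi\le\pi$ and $\Delta t<\ell\Delta\phi$. They imply $\mathcal W<0$, but the last term in Eq. (3.5) can hide a negative $\mathcal W$.

To see what is missed, let

$$
f=1+\frac{r^2}{\ell^2}+\sum_{j\ge1}\frac{f_j}{r^j},\qquad h=1+\sum_{j\ge1}\frac{h_j}{r^j},\qquad g=1+\sum_{j\ge3}\frac{g_j}{r^j},
$$

and define

$$
\omega:=\frac{\ell^2}{r_m^2},\qquad s_j:=\int_0^{\pi/2}\sin^j\phi\,d\phi,\qquad N_j:=\int_0^1\frac{z^{j+1}\,dz}{(1+\omega z^2)^{3/2}}>0 .
$$

To first order in the coefficients, Ref. [11] (Sec. 3.1 and Appendix A) shows that

$$
\Delta\phi-\pi=\sum_j\frac{C_j}{r_m^j},\qquad \frac{\Delta t}{\ell}-\Delta\phi=-\sum_j\beta_j\frac{C_j}{r_m^j},
$$

where

$$
C_j=s_j\Big[-(j+1)f_j+h_j+(j-1)g_j+(j+1)\frac{g_{j+2}}{\ell^2}\Big],\qquad \beta_j=1-\frac1{\sqrt{1+\omega}}-\omega N_j .
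$$

Since $b=\ell/\sqrt{1+\omega}$ at zeroth order, Eq. (3.5) gives, to first order,

$$
\mathcal W=\ell\,\omega\sum_jN_j\,\frac{C_j}{r_m^j}.\tag{3.6}
$$

The two conditions of Ref. [11] require a negative $C_j$ followed by a positive $C_{j'}$ with $j'>j$. By Eq. (3.6), a single negative coefficient suffices whenever it dominates the sum at an admissible radius.

We can also compare with Ref. [5]. Varying the null condition at fixed $b$ gives $\delta I=\frac12\int\delta\hat g_{\mu\nu}K^\mu K^\nu d\tau$ along the AdS ray with tangent $K^\mu$ and unit energy. Thus $2\mathcal W$ linearizes to their averaged light cone tilt. In the present symmetry class, $\mathcal W\ge0$ is the nonlinear form of their condition.

### 3.3 Two consequences

The first consequence is a pointwise test. *There is no time advance if*

$$
\rho(x)\ge\ell\cos(x/\ell)\qquad\text{for all } x\in X \text{ with } x<\pi\ell/2 .\tag{3.7}
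$$

Indeed, both the range of integration and the integrand in Eq. (3.1) are then at least as large as in pure AdS.

The second concerns the location of the fastest curve. Let $\hat g$ be smooth, and suppose that $\mathcal W$ attains its minimum at some $b<\ell$ with $x_b$ in the interior of $X$. The curve constructed in Sec. 3.1 then joins antipodal points in exactly the time $T(\pi)$. No two of its bulk points are joined by a timelike curve in the interior, since such a segment could be traversed faster. Hence *it is a null geodesic* (Ref. [17], Prop. 4.5.10). A related argument for Gauss–Bonnet black holes, due to Fischetti, appears in Ref. [9].

Suppose in addition that $\int^\infty\sqrt h\,dr=\infty$ and that $\hat R_{\mu\nu}K^\mu K^\nu>0$ for all non-radial null vectors. We then argue as in Ref. [4]. The geodesic is non-radial, and it is complete because $d\tau=f\,dt\ge\sqrt h\,|dr|$. It therefore contains conjugate points, and some two of its points are timelike related (Ref. [17], Props. 4.4.5 and 4.5.12). This is a contradiction. *Under these hypotheses, a negative minimum of $\mathcal W$ can only lie at the inner edge of the region.*

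## 4 Applications

### 4.1 Einstein–Maxwell Theory

With the normalizations of Ref. [11], the RNAdS metric has $g=h=1$ and

$$
f=1+\frac{r^2}{\ell^2}-\frac{2\mu}{r^n}+\frac{q^2}{r^{2n}},\qquad \mu=GM,\qquad q^2=\frac{GkQ^2}{n}.\tag{4.1}
$$

We take $q>0$ and consider the whole static region adjacent to the boundary. The Einstein equation makes $R_{\mu\nu}K^\mu K^\nu$ a positive multiple of the squared angular part of $K^\mu$, so Sec. 3.3 applies. Let $M_{\rm ext}$ be the extremal mass.

For $M\ge M_{\rm ext}$, $\rho$ diverges at the horizon. Then $\mathcal B$ is compact, and $\mathcal W$ attains its minimum. Every $x_b$ with $b<\ell$ is an interior point, so the minimum is not negative.

For $M<M_{\rm ext}$, $\rho\to0$ as $r\to0$, and $\mathcal B=(0,\ell]$. By monotone convergence,

$$
\lim_{b\to0}\mathcal W=2\int_0^\infty\frac{dr}{f}-\pi\ell .\tag{4.2}
$$

This extends $\mathcal W$ to a lower semicontinuous function on $[0,\ell]$, whose minimum can be negative only at $b=0$.

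The right-hand side of Eq. (4.2) is continuous and strictly increasing in $M$. It is negative at $M=0$, where $f>1+r^2/\ell^2$, and it diverges as $M\uparrow M_{\rm ext}$. Hence it has a unique zero $M_c$, and

$$
\text{time advance occurs}\iff M<M_c,\qquad 0<M_c<M_{\rm ext}.\tag{4.3}
$$

Appendix A.1 shows that in $D=5$ the critical mass is given parametrically by

$$
q=\ell^2\delta^2\Big(1+\frac\delta2\Big),\qquad GM_c=\frac q2\Big(1+\frac{3\delta}2\Big),\qquad \delta>0,\tag{4.4}
$$

and that for every $D\ge5$, at fixed charge,

$$
\lim_{\ell\to\infty}\frac{M_c}{M_{\rm ext}}=\cos\frac{\pi}{D-2}.\tag{4.5}
$$

The statement of Ref. [11] about geodesics is unaffected, but it does not imply that the two causalities are consistent. They can disagree even in weak fields. For $M=0$, every AdS light ray, however far from the centre, is timelike in the metric (4.1).

### 4.2 Einstein–Euler–Heisenberg Theory

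We use the action of Ref. [11],

$$
S=\int\frac{d^Dx\sqrt{-g}}{\Omega_{D-2}}\Big[\frac{R-2\Lambda}{2(D-2)G}-\frac{F_{\mu\nu}F^{\mu\nu}}{4k}+\alpha_1(F_{\mu\nu}F^{\mu\nu})^2+\alpha_2F^{\mu\nu}F_{\nu\rho}F^{\rho\sigma}F_{\sigma\mu}\Big],
$$

and set $\alpha_S=4\alpha_1+2\alpha_2$ and $\alpha_V=\alpha_2$. For a radial electric field $E$, the matter Lagrangian is $E^2/2k+\alpha_SE^4$. The static solution therefore has $h=1$ and

$$
E+4k\alpha_SE^3=\frac{kQ}{r^{n+1}},\qquad f=1+\frac{r^2}{\ell^2}-\frac{2Gm(r)}{r^n},\qquad m'=r^{n+1}\Big(\frac{E^2}{2k}+3\alpha_SE^4\Big).\tag{4.6}
$$

Here $m$ is the Misner–Sharp mass. Before expansion in the couplings, the characteristic equations of Ref. [11], Appendix C, give photon metrics of the form (2.1) with these $f$ and $h$, and with

$$
g_S=1+\frac{8k\alpha_SE^2}{1+4k\alpha_SE^2},\qquad g_V=1+\frac{8k\alpha_VE^2}{1+16k\alpha_1E^2}.\tag{4.7}
$$

We work on the branch with $E\to0$ at infinity, where both denominators are positive. The label $A$ stands for $S$ or $V$.

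If $\alpha_A\ge0$, then $g_A\ge1$. By Eq. (2.4), any time advance of this photon mode is also a time advance of the spacetime metric, and there is none if $m\ge0$. The time advance found at positive coupling in Ref. [11] is thus inherited from the negative quasi-local mass noted there. By Sec. 4.1, such backgrounds have time advance even at zero coupling.

To constrain the couplings, we fix a cutoff radius $r_0>0$ and consider the solutions with $m(r_0)\ge0$. The region is $r\ge r_0$, or the exterior of the horizon if there is one. Put $a_j:=(j+1)s_j$ and

$$
\Psi(r_m):=\frac{G\ell^2\sqrt{1+\omega}}{8nk^2s_{2n+2}}\int_0^1\frac{a_n(r_m/r_0)^nz^{n+1}-a_{2n}z^{2n+1}}{(1+\omega z^2)^{3/2}}\,dz,\qquad \alpha_*:=\Psi(r_0).\tag{4.8}
$$

Then $\alpha_*>0$, and $-\alpha_*$ is the sharp threshold:

- *If $\alpha_A>-\alpha_*$, there is $Q_0>0$ such that the mode $A$ has no time advance on any solution with $|Q|<Q_0$ and $m(r_0)\ge0$.*
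- *If $\alpha_A<-\alpha_*$, the mode $A$ has time advance on every solution with $m(r_0)=0$ and sufficiently small $Q\neq0$.*

Raising $m(r_0)$ lowers $f$ and leaves $g_A$ unchanged, so it is enough to treat $m(r_0)=0$. To first order in $Q^2$, the nonzero coefficients are

$$
f_n=-\frac{GkQ^2}{n\,r_0^n},\qquad f_{2n}=\frac{GkQ^2}{n},\qquad g_{2n+2}=8k^3Q^2\alpha_A .
$$

A coefficient $g_j$ enters both $C_j$ and $C_{j-2}$. We have $(j-1)s_{j-2}=js_j$, and differentiating $z^j/\sqrt{1+\omega z^2}$ gives $jN_{j-2}+(j-1)\omega N_j=(1+\omega)^{-1/2}$. Hence $g_j$ contributes $\ell s_jg_jr_m^{-j}/\sqrt{1+\omega}$ to Eq. (3.6), and

$$
\mathcal W=Q^2\,\frac{8k^3\ell\,s_{2n+2}}{\sqrt{1+\omega}\;r_m^{2n+2}}\,\big[\alpha_A+\Psi(r_m)\big]+O\big(Q^4r_m^{-n-2}\big).\tag{4.9}
$$

Appendix A.2 proves that the error is uniform on $r_m\ge r_0$, and that $\Psi$ is positive and increasing there. By Eq. (4.8), $\Psi$ grows like $r_m^n$.

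For $\alpha_A>-\alpha_*$, the first term of Eq. (4.9) therefore exceeds a positive constant times $Q^2r_m^{-n-2}$, and $\mathcal W\ge0$ for small $Q$. For $\alpha_A<-\alpha_*$, we have $\mathcal W<0$ at $r_m=r_0$ for small $Q\ne0$. Both statements now follow from Eq. (3.4).

For $r_0\ll\ell$, Eq. (4.8) gives, for example,

$$
\alpha_*\simeq\frac{4}{3\pi}\frac{Gr_0^2}{k^2}\log\frac{\ell}{r_0}\quad(D=4),\qquad \alpha_*\simeq\frac7{40}\frac{Gr_0^2}{k^2}\quad(D=5).\tag{4.10}
$$

The logarithm reflects the role of $\ell$ as an infrared regulator, discussed in Ref. [13]. In every dimension, $\alpha_*\to0$ as $G\to0$ or $r_0\to0$. The bound then becomes $2\alpha_1+\alpha_2\ge0$ and $\alpha_2\ge0$, the sign required by positivity [12] and by time delays in flat space [18].

### 4.3 Einstein–Gauss–Bonnet Theory

Consider the five-dimensional Lagrangian

$$
R+\frac{12}{L^2}+\frac{\lambda L^2}{2}\big(R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2\big),\qquad \lambda<\frac14 .
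$$

Its spherical black holes have

$$
f=1+\frac{r^2}{2\lambda L^2}\Big(1-\sqrt{1-4\lambda}\,\sqrt{1+y}\Big),\qquad y=\frac{\nu}{r^4},
$$

where $\nu$ is proportional to the mass parameter and has the sign of $\lambda$. The tensor, vector and scalar gravitons follow metrics (2.1) with $h=1$ and $g=1/c_A$, where [9,19]

$$
c_T=\frac{1+3y}{1+y},\qquad c_V=\frac1{1+y},\qquad c_S=\frac{1-y}{1+y}.\tag{4.11}
$$

We call a black hole *hyperbolic* if all the $c_A$ are positive outside its horizon, that is, if $-1/3<y<1$ there. This is the condition imposed in Ref. [9].

In units $\ell=1$, and with $u=1/r$,

$$
H:=\frac f{r^2}=H_0-\sigma,\qquad H_0=1+u^2,\qquad \sigma=\eta\big(\sqrt{1+y}-1\big),\qquad \eta=\frac{\sqrt{1-4\lambda}}{1-\sqrt{1-4\lambda}} .\tag{4.12}
$$

Then $dx=du/H$ and $\rho^{-2}=c_AH$. The planar bound $\lambda=9/100$ corresponds to $\eta=4$.

Eq. (3.6) suggests why this bound cannot be sharp. For the tensor mode, the leading coefficients are $C_2=\frac32s_2\nu(\eta-4)$ and $C_4=-6s_4\nu$. At $\eta=4$ the first vanishes and the second is negative. Appendices A.3 and A.4 prove the following without linearizing in the mass:

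- *For $\lambda\le0.0888$, including all negative $\lambda$, no hyperbolic spherical black hole has time advance in any polarization.*
- *For $0.0895\le\lambda\le0.09$, the black hole with $\nu=5/2$ is hyperbolic and has time advance in the tensor mode.*

Let $\lambda_c$ be the infimum of the couplings that admit a hyperbolic spherical black hole with time advance. Then

$$
0.0888\ \le\ \lambda_c\ \le\ 0.0895\ <\ \frac9{100}.\tag{4.13}
$$

Since $\rho$ diverges at the horizon, Sec. 3.3 shows that the time advance is carried by a null geodesic of the tensor metric.

The first statement proves the numerical finding of Ref. [9] for negative $\lambda$. The second shows that hyperbolic spherical black holes do tighten the planar bound. The shift is comparable to the grid spacing used in Ref. [9].

## 5 Summary and Discussion

We have obtained the earliest arrival time (3.3) for an arbitrary static, spherically symmetric, asymptotically AdS effective metric, and from it the necessary and sufficient condition (3.4) for time advance. This condition contains the sufficient conditions of Ref. [11], and it linearizes to the condition of Ref. [5].

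For RNAdS it gives the critical mass (4.3). For the Einstein–Euler–Heisenberg theory it gives the threshold (4.8), whose sign agrees with positivity bounds. For Gauss–Bonnet gravity it gives the estimate (4.13).

Several questions remain open. The Euler–Heisenberg threshold concerns weak charges, and the borderline value $\alpha_A=-\alpha_*$ requires the next order. We have not located $\lambda_c$ within the interval (4.13). All our statements concern characteristic cones, and we have not asked whether a given time advance can be resolved at frequencies below a cutoff. Finally, the proof of Eq. (3.3) uses both conserved quantities, so time-dependent or less symmetric spacetimes need a further idea.

## Appendix A Detailed Derivations

### A.1 The critical mass

Let $D=5$, $\ell=1$ and $M<M_{\rm ext}$. Since $f>0$, we can write $r^4f=\prod_{i=1}^3(r^2+\xi_i^2)$ with $\mathrm{Re}\,\xi_i>0$. The elementary symmetric polynomials $e_i$ of the $\xi_i$ are positive and satisfy

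$$
e_1^2-2e_2=1,\qquad e_2^2-2e_1e_3=-2\mu,\qquad e_3=q .
$$

The residue theorem gives

$$
\int_0^\infty\frac{dr}f=\frac\pi2\,\frac{e_2}{e_1e_2-e_3}.
$$

Thus $M=M_c$ means $e_3=e_2(e_1-1)$. Setting $e_1=1+\delta$ gives $e_2=\delta(1+\delta/2)$, and Eq. (4.4) follows.

Next let $n\ge2$ and $\mu=-q\cos\gamma$ with $0<\gamma<\pi$. Put $f_\flat=f-r^2/\ell^2>0$. The difference $|1/f-1/(1+r^2/\ell^2)|$ is bounded by the integrable function $|1/f_\flat-1|$. Dominated convergence gives

$$
\lim_{\ell\to\infty}\Big(\int_0^\infty\frac{dr}f-\frac{\pi\ell}2\Big)=\int_0^\infty\Big(\frac1{f_\flat}-1\Big)dr=-\frac{\pi q^{1/n}}{n}\,\frac{\sin[(n+1)\gamma/n]}{\sin\gamma\,\sin(\pi/n)} .
$$

In the last step we substituted $w=q/r^n$ and used the standard integral

$$
\int_0^\infty\frac{w^{s-1}\,dw}{1+2w\cos\gamma+w^2}=\frac{\pi\sin[(1-s)\gamma]}{\sin\gamma\,\sin\pi s}
$$

at $s=1-1/n$ and $s=2-1/n$. The limit changes sign only at $\gamma=n\pi/(n+1)$, where $\mu=q\cos[\pi/(n+1)]$. Since $GM_{\rm ext}\to q$, Eq. (4.5) follows.

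### A.2 Properties of $\Psi$ and the error in Eq. (4.9)

**Positivity.** At $r_m=r_0$, the numerator in Eq. (4.8) changes sign at most once, from positive to negative. Since $a_j=(j+2)s_{j+2}$, its integral over $[0,1]$ is $s_{n+2}-s_{2n+2}>0$. The weight $(1+\omega z^2)^{-3/2}$ is positive and decreasing, so $\alpha_*>0$.

**Monotonicity.** The operator $r_m\partial_{r_m}$ multiplies $\sqrt{1+\omega}\,(1+\omega z^2)^{-3/2}$ by

$$
\chi=\frac{3\omega z^2}{1+\omega z^2}-\frac{\omega}{1+\omega}\in(-1,2).
$$

The integrand of $r_m\Psi'$ is therefore a positive multiple of

$$
a_n(r_m/r_0)^nz^{n+1}(n+\chi)-a_{2n}z^{2n+1}\chi .
$$

For $\chi\le0$ this is positive. For $\chi>0$, we use $a_{2n}/a_n\le(2n+1)/(n+1)\le(n+2)/2$ to bound it below by $na_nz^{n+1}(1-\chi/2)>0$. Hence $\Psi$ is increasing.

**Error estimate.** Put $\epsilon=Q^2$ and $u=1/r\in[0,1/r_0]$. By Eq. (4.6), for small $\epsilon$ the function $E^2$ is a smooth function of $\epsilon u^{2n+2}$ that vanishes at zero, and $m$ is smooth in $(u,\epsilon)$. Hence both $H=f/r^2$ and $U=\rho^{-2}=H/g_A$ have the form

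$$
\ell^{-2}+u^2+\epsilon\,u^{n+2}\times(\text{smooth function of }u,\epsilon).
$$

For small $\epsilon$, $U$ is increasing in $u$. Thus $\mathcal B$ is parametrized by $u_m=1/r_m$, with $b=U(u_m)^{-1/2}$. Moreover,

$$
U(u_m)-U(u_mz)=u_m^2(1-z^2)(1+\epsilon\,u_m^nZ),
$$

where $Z$ is smooth in $(u_m,z,\epsilon)$ for $0\le z\le1$. Therefore

$$
I=2b\,u_m^2\int_0^1\frac{\sqrt{(1-z^2)(1+\epsilon\,u_m^nZ)}}{H(u_mz)}\,dz .
$$

At fixed $u_m$, both $\partial_\epsilon^2b$ and $\partial_\epsilon^2I$ are $O(u_m^{n+2})$, uniformly. Since $\mathcal W=0$ at $\epsilon=0$, Taylor's theorem gives the error stated in Eq. (4.9).

### A.3 Absence of time advance for $\lambda\le0.0888$

The case $\lambda=0$ follows from Eq. (2.4). Otherwise, let $c$ be the largest of the $c_A$. By Eq. (3.7), it is enough to prove

$$
cH\le\sec^2x\qquad(x<\pi/2).\tag{A.1}
$$

For either sign of $\lambda$ we have $\sigma\ge0$, so $x\ge\arctan u$ and $\sec^2x\ge H_0$. The subscript $h$ denotes the horizon, where $H_0=\sigma$.

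**Negative $\lambda$.** Put $Y=-y\in[0,1/3]$. Then $c=(1+Y)/(1-Y)$ and $\sigma=|\eta|(1-\sqrt{1-Y})\ge|\eta|Y/2$. Outside the horizon,

$$
H_0\le\sigma_h\le|\eta|\big(1-\sqrt{2/3}\big)<|\eta|/4 .
$$

Hence $2YH_0\le(1+Y)\sigma$. This is equivalent to $cH\le H_0$, which implies Eq. (A.1).

**Positive $\lambda$.** Here $c=c_T$, and $\lambda\le0.0888$ implies $\eta>4.07$. Put $v=u^2$ and $\zeta=\sqrt y\in[0,1]$. The ratio $v/\zeta$ is constant. Evaluating it at the horizon gives

$$
\frac v\zeta=\frac{\eta\big(\sqrt{1+\zeta_h^2}-1\big)-1}{\zeta_h}\ \le\ p:=\eta(\sqrt2-1)-1,\tag{A.2}
$$

because the middle expression increases with $\zeta_h\le1$.

Since $\sigma$ is concave in $y$, we have $\sigma(uz)\ge z^4\sigma(u)$ for $0\le z\le1$. Therefore

$$
x-\arctan u\ \ge\ \int_0^u\frac{\sigma}{H_0^2}\,du'\ \ge\ \frac{u\,\sigma}{5H_0^2}.
$$

By the convexity of $\sec^2$, it follows that $\sec^2x\ge H_0+2v\sigma/(5H_0)$. Thus Eq. (A.1) holds if

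$$
\frac{2y}{1+y}(1+v)\le\sigma\Big[\frac{1+3y}{1+y}+\frac{2v}{5(1+v)}\Big].
$$

Because $\sigma\ge2\eta y/(4+y)$, it suffices to prove

$$
P(v):=\eta\Big[1+3\zeta^2+\frac{2v}{5(1+v)}\Big]-(1+v)(4+\zeta^2)\ge0\qquad(0\le v\le p\zeta).
$$

The function $P$ is concave in $v$, and $P(0)>0$. Only the endpoint $v=p\zeta$ remains.

The value $P(p\zeta)$ increases with $\eta$, since its derivative, including the dependence of $p$ on $\eta$, is at least

$$
1+3\zeta^2-(\sqrt2-1)\zeta(4+\zeta^2)\ge1-1.66\,\zeta+2.58\,\zeta^2>0 .
$$

At $\eta=4.07$ we have $p<0.686$. Using $v/(1+v)\ge v-v^2$ and $\zeta^3\le\zeta^2$, we find

$$
P(p\zeta)\ \ge\ 0.07-2.372\,p\,\zeta+(11.21-1.628\,p^2-p)\,\zeta^2\ \ge\ 0.07-1.628\,\zeta+9.75\,\zeta^2 .
$$

The last polynomial is positive, because $1.628^2<2.66<4\times0.07\times9.75$. This proves Eq. (A.1).

### A.4 Time advance for $0.0895\le\lambda\le0.09$

In this range, $4\le\eta\le4.032$. Take $\nu=5/2$. At $y=1$,

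$$
H=1+\sqrt{2/5}-\eta(\sqrt2-1)<0 .
$$

The horizon is therefore reached at $y<1$, and the black hole is hyperbolic.

Consider the path $u=\sqrt\omega\,z$ with $z=\sin\phi$, $0\le\phi\le\pi$ and $\omega=1/20$. It joins antipodal boundary points. Along it, $y=z^4/160$ and $H_0=1+\omega z^2$. A null curve of the tensor metric following this path takes the time

$$
\Delta t=\int_0^\pi\sqrt V\,d\phi,\qquad V=\frac{\omega(1-z^2)}{H^2}+\frac1{c_TH}.
$$

In pure AdS, $V$ becomes $V_0=(1+\omega)/H_0^2$, and $\int_0^\pi\sqrt{V_0}\,d\phi=\pi$. The concavity of the square root gives

$$
\Delta t-\pi\le\frac1{2\sqrt{1+\omega}}\int_0^\pi H_0(V-V_0)\,d\phi .\tag{A.3}
$$

Put $e=\sigma/H_0$. Then $0\le e\le2.016\,y/H_0\le0.0126$, so the path stays outside the horizon. We have

$$
H_0(V-V_0)=\frac{\omega(1-z^2)}{H_0}\Big[\frac1{(1-e)^2}-1\Big]+\frac{1}{1-e}\Big[e-\frac{2y}{1+3y}\Big].\tag{A.4}
$$

The first bracket is at most $2.04\,e\le4.12\,y$. The first term is therefore at most $0.206\,(1-z^2)\,y$.

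For the second bracket, we use $1/H_0\le1-\omega z^2+\omega^2z^4$ and $2y/(1+3y)\ge2y-6y^2$. These give

$$
e-\frac{2y}{1+3y}\le y\,\big(0.016-0.1008\,z^2+0.0426\,z^4\big)\le0.016\,y .
$$

The factor $1/(1-e)$ adds at most $0.016\,y\,e/(1-e)\le0.0003\,y$. Altogether,

$$
H_0(V-V_0)\le\frac{z^4}{160}\big(0.2223-0.3068\,z^2+0.0426\,z^4\big).
$$

Since $s_6/s_4=5/6$ and $s_8/s_4=35/48$, the integral of the right-hand side is a positive multiple of

$$
0.2223-\frac56\,(0.3068)+\frac{35}{48}\,(0.0426)<-0.002 .
$$

By Eq. (A.3), $\Delta t<\pi$, which is a time advance.
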